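\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{The exact tame degree of Krull monoids with cyclic class group of large prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ whose class group $G$ is cyclic of order $n$ and has prime divisors in all classes. If $n$ is a sufficiently large prime power, we prove that the global tame degree of $H$ equals
\[
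n+\max\{(q-1)(s-1)\mid q,s\in\N,\ qs<n,\ \gcd(q,n)=1\},
\]
which is $2n-2\sqrt n+O(n^{1/4})$. The proof rests on a result valid for all sufficiently large $n$: every zero-sum sequence $B$ over $G$ is a product of at most $\mathsf k(B)+n-3+2/n$ minimal zero-sum sequences, where $\mathsf k(B)$ is the cross number. This bound is best possible, and we describe the sequences which come close to it.
\end{abstract}

\maketitle

\section{Introduction}

A Krull monoid is factorial precisely when its class group is trivial. Suppose that the class group is finite and that each class contains a prime divisor, as happens for rings of integers in algebraic number fields. A basic aim of factorization theory is to express the invariants which measure the failure of unique factorization in terms of the class group, and cyclic groups are the first test case. If the class group is cyclic of order $n\ge3$, then the elasticity is $n/2$, the catenary degree is $n$, and the set of distances is $[1,n-2]$ (see \cite{GHK}). For the tame degree no such formula has been available.

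Tame degrees measure how much of a factorization has to be changed in order to make a given atom appear in it. If a non-prime atom $u$ divides a product $v_1\cdots v_m$ of atoms, but no shorter subproduct, then the product can be rewritten as $uu_2\cdots u_l$ with atoms $u_2,\ldots,u_l$. The local tame degree $\mathsf t(H,u)$ is the least $N$ for which this is always possible with $m,l\le N$, and the global tame degree $\mathsf t(H)$ is the supremum over all $u$. The finiteness of these invariants underlies the Structure Theorem for sets of lengths \cite[Section 4.3]{GHK}.

The closest earlier work is that of Gao, Geroldinger and Schmid \cite{GGS}. For a cyclic class group $G$ of prime power order $n\ge 9$ they proved that
\[
2n-5\sqrt n+6\le \mathsf t(H)=O(n\log n),
\]
and they gave weaker upper bounds for general $n$. They also showed that $\mathsf t(H)$, unlike the invariants listed above, can depend on the number of prime divisors in the classes. Exact values are known for elementary $2$-groups of even rank and for some small groups (see \cite{GHK,GGS}, and \cite{GZ} for sets of tame degrees). To our knowledge, none were known for an infinite family of cyclic groups.

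In the present paper we determine $\mathsf t(H)$ exactly whenever $G$ is cyclic of sufficiently large prime power order (Theorem \ref{main}). The value depends only on $G$. It is governed by how well $n$ can be approximated from below by a product of two nearly equal integers, and it shows that a construction from \cite{GGS} is optimal. The main step concerns all large cyclic groups and all zero-sum sequences $B$ over them. We prove the sharp inequality
\[
\min\mathsf L(B)\le\mathsf k(B)+n-3+\frac2n
\]
between the minimal factorization length and the cross number (Theorem \ref{minlength}), together with a description of the nearly extremal sequences (Proposition \ref{stability}). For arbitrary large $n$ this gives $\mathsf t(H)\le n\mathsf k(G)+n-2$. We do not obtain the exact value if $n$ is not a prime power, and we have not computed the threshold for $n$.

As in \cite[Section 5]{GGS}, we build short factorizations by removing long atoms, and we find some of these by averaging over the generators of $G$. On its own this loses a logarithmic factor. We therefore treat elements according to their multiplicity. Rare elements are handled by combining the averaging with a theorem of Olson. Many frequent elements are handled by equidistribution, at the cost of one atom each. A few frequent elements either yield long atoms or satisfy linear relations with small coefficients.

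\section{Preliminaries}

Our notation is that of \cite{GHK,GGS}. For $a,b\in\R$, the set of integers $x$ with $a\le x\le b$ is written $[a,b]$. We write $\varphi$ for Euler's function and $\tau$ for the number of divisors. We freely use the estimates $\tau(n)=n^{o(1)}$, $\varphi(n)\ge n/\tau(n)$ and $\sum_{d\mid n}d\le n(1+\log n)$, and the fact that there are at least $x/\log x$ primes up to $x$ if $x\ge17$.

\medskip\noindent
{\bf Zero-sum sequences.} Let $G$ be an additive finite abelian group and $G^\bullet=G\setminus\{0\}$. A sequence over $G_0\subset G$ is an element $S=g_1\cdots g_l$ of the free abelian monoid $\mathcal F(G_0)$. We denote by $|S|$ its length, by $\sigma(S)$ its sum, by $\supp(S)$ its support, by $\mathsf v_g(S)$ the multiplicity of $g$, and by $\mathsf h(S)$ the largest multiplicity. Its \emph{cross number} is $\mathsf k(S)=\sum_i1/\ord(g_i)$. The set of sums of nonempty subsequences is $\Sigma(S)$, and $S$ is \emph{zero-sum free} if $0\notin\Sigma(S)$. In that case $|S|<|G|$.

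The largest cross number of a zero-sum free sequence is denoted by $\mathsf k(G)$. If $G$ is the direct sum of cyclic groups of prime power orders $q_1,\ldots,q_r$, then $\mathsf k^*(G)=\sum_i(1-1/q_i)\le\mathsf k(G)$.

The sequences with sum zero form a monoid $\mathcal B(G)$, whose atoms are the minimal zero-sum sequences. For $B\in\mathcal B(G)$ let $\mathsf L(B)$ be the set of lengths of factorizations of $B$ into atoms, and put
\[
\ell(B)=\min\mathsf L(B).
\]
To \emph{remove $j$ atoms} from $S$ means to pass to $S'=S(W_1\cdots W_j)^{-1}$, where $W_1\cdots W_j\mid S$ and each $W_i$ is an atom. If $S\in\mathcal B(G)$, then $S'\in\mathcal B(G)$ and $\ell(S)\le j+\ell(S')$.

Two observations on an element $e$ of order $d$ will be used without further comment. If $j_1,\ldots,j_l\in\N$ have sum $d$, then $(j_1e)\cdots(j_le)$ is an atom. An atom with all terms in $\{je\mid j\in[1,x]\}$ has length at least $d/x$.

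\medskip\noindent
{\bf Krull monoids.} Let $H$ be a Krull monoid. We may suppose that it is reduced, and we fix a divisor theory $H\hookrightarrow\mathcal F(P)$ with class group $G$. The length of $a$ in $\mathcal F(P)$ is written $|a|$. Sending each prime divisor to its class defines a homomorphism $\boldsymbol\beta\colon\mathcal F(P)\to\mathcal F(G)$. It maps atoms of $H$ to atoms of $\mathcal B(G)$, and $\mathsf L(a)=\mathsf L(\boldsymbol\beta(a))$ for all $a\in H$ \cite[Sections 3.2 and 3.4]{GHK}.

Let $u\in H$ be an atom. If $u$ is prime, then $\mathsf t(H,u)=0$. Otherwise $\mathsf t(H,u)$ is the supremum of
\begin{equation}\label{deft}
\max\{m,\ 1+\min\mathsf L(u^{-1}v_1\cdots v_m)\}
\end{equation}
over all products $v_1\cdots v_m$ of atoms which are divisible by $u$ while no proper subproduct is. We put $\mathsf t(H)=\sup_u\mathsf t(H,u)$ and $\mathsf t(G)=\mathsf t(\mathcal B(G))$. If all classes contain prime divisors, then $\mathsf t(G)\le\mathsf t(H)$ \cite[Proposition 3.3]{GGS}.

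\medskip\noindent
{\bf Results from the literature.} We need the following facts.

\begin{lemma}\label{known}
Let $G$ be a cyclic group of order $n$ and $S\in\mathcal F(G)$.
\begin{enumerate}
\item If $S$ is zero-sum free and $\mathsf h(S)\le1$, then $|\Sigma(S)|\ge|S|^2/9$.
\item If $S=S_1\cdots S_r$ is zero-sum free, then $|\Sigma(S)|\ge\sum_i|\Sigma(S_i)|$.
\item If $S$ is zero-sum free with $|S|>n/2$, or an atom with $|S|>n/2+1$, then $S=(c_1e)\cdots(c_le)$ for a generator $e$ of $G$ and $c_1,\ldots,c_l\in\N$. Here $\sum_i c_i<n$ in the first case and $\sum_i c_i=n$ in the second.
\item If $n$ is a prime power, then $\mathsf k(G)=1-1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. is due to Olson \cite{Ol}. For 2. and 4. see \cite[Theorems 5.3.1 and 5.5.9]{GHK}. 3. is the theorem of Savchev and Chen \cite{SC}; see also Yuan \cite{Yu}.
\end{proof}

We also use the Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo}. For $x_1,\ldots,x_N\in\R/\Z$ and $J\in\N$, the proportion of the $x_i$ lying in an arc differs from the length of the arc by at most
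\begin{equation}\label{ET}
\frac1J+3\sum_{t=1}^J\frac1{tN}\Big|\sum_{i=1}^N e^{2\pi\mathrm i\,tx_i}\Big|.
\end{equation}

\section{Long minimal zero-sum subsequences}

This section provides the tools for finding long atoms in a given sequence. The first two lemmas deal with small multiplicities, and the second of them refines the averaging in \cite[Lemma 5.5]{GGS}.

\begin{lemma}\label{layers}
Let $T$ be a zero-sum free sequence over a cyclic group of order $d$, and let $\kappa\ge1$ with $\mathsf h(T)\le\kappa$. Then $|T|<3\sqrt{d\kappa}$.
\end{lemma}

\begin{proof}
Write $T$ as a product of $\mathsf h(T)$ sequences $T_i$ without repeated terms. Lemma \ref{known} and the Cauchy--Schwarz inequality give $d>|\Sigma(T)|\ge\sum_i|T_i|^2/9\ge|T|^2/(9\kappa)$.
\end{proof}

\begin{lemma}\label{thin}
Let $K$ be a cyclic group of order $d$, let $\kappa\ge1$, $x_0\ge1$ and $0<\rho\le1$ be real numbers, and put $w=3\sqrt{d\kappa}/\rho$. Let $S\in\mathcal F(K)$ satisfy $\mathsf h(S)\le\kappa$ and the following condition.
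\begin{itemize}
\item[$(*)$] For all $g\in\supp(S)$ and all real $x$ with $x_0\le x\le d$, the proportion of generators $e$ of $K$ with $g\in\{je\mid j\in[1,x]\}$ is at least $\rho x/d$.
\end{itemize}
Then we can remove at most $1+w\log(1+|S|/w)+x_0|S|/d$ atoms from $S$ so that at most $w$ terms remain.
\end{lemma}

\begin{proof}
We claim that every $S'\mid S$ with $|S'|>w$ is divisible by an atom of length at least $\min\{d/x_0,|S'|/w\}$. If $x_0>d$, any atom will do, and there is one by Lemma \ref{layers}. Otherwise put $x=\max\{x_0,dw/|S'|\}\le d$. By $(*)$, there is a generator $e$ such that at least $\rho x|S'|/d\ge3\sqrt{d\kappa}$ terms of $S'$ lie in $\{je\mid j\in[1,x]\}$. By Lemma \ref{layers} these terms contain an atom, and its length is at least $d/x$. This proves the claim.

Remove such atoms while more than $w$ terms remain. At most $x_0|S|/d$ of them have length at least $d/x_0$. Each of the others multiplies the length of the sequence by at most $1-1/w$, so there are at most $1+w\log(1+|S|/w)$ of them.
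\end{proof}

Next we consider two elements of high multiplicity.

\begin{lemma}\label{two}
Let $g,h$ be distinct elements of a cyclic group of order $d$. Let $X\in[1,\ord(g)-1]$, $\beta=d/X$ and $M\ge1$. Suppose that $\mathsf v_g(W)\le M$ for every atom $W\mid g^Xh^X$. Then
\begin{equation}\label{relation}
bh=cg\quad\text{for some }b\in[1,2\beta]\text{ and }c\in[-4\beta^2M,4\beta^2M].
\end{equation}
For given $g$, at most $36\beta^4M$ elements $h$ satisfy \eqref{relation}.
\end{lemma}

\begin{proof}
There are more than $d$ pairs $(i,j)\in[0,X/2]\times[0,2\beta]$, so two of the elements $ig+jh$ coincide. Hence $bh=cg$ with $(b,c)\ne(0,0)$, $b\in[0,2\beta]$ and $|c|\le X/2$. Since $X<\ord(g)$, we have $b\ne0$. Assume to the contrary that $|c|>4\beta^2M$, and note that then $b<|c|<X$.

If $c<0$, then $g^{|c|}h^b$ has sum zero. Each atom dividing it contains $h$, so it is a product of at most $b$ atoms. One of them contains $g$ at least $|c|/b>M$ times, a contradiction.

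If $c>0$, let $t\in\N$ be minimal with $a=\ord(g)-tc\le X$. Then $a>X/2$ and $t<d/c$, whence $bt<2\beta^2X/c<X/(2M)$. Thus $g^ah^{bt}$ is a zero-sum subsequence of $g^Xh^X$. As before, one of its atoms contains $g$ at least $a/(bt)>M$ times, a contradiction.

Finally, for given $b$ and $c$ the equation $bh=cg$ has at most $b$ solutions $h$. So the number of $h$ is at most $(2\beta)^2(8\beta^2M+1)\le36\beta^4M$.
\end{proof}

\medskip
{\it For the rest of the paper, $G$ is a cyclic group of sufficiently large order $n$. All asymptotic notation refers to $n\to\infty$ and is uniform in the sequences considered.}
\medskip

Put $\lambda=(\log n)^8$. A divisor $d$ of $n$ is called \emph{large} if $d>n^{0.99}$, and then we put $X_d=\lceil d/\lambda\rceil$. An element $g$ is \emph{frequent} in a sequence $S$ if $d=\ord(g)$ is large and $\mathsf v_g(S)\ge X_d$.

\begin{lemma}\label{few}
Let $S\in\mathcal F(G)$, and let $N_d$ be the number of elements of order $d$ which are frequent in $S$.
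\begin{enumerate}
\item If no atom of length greater than $n^{0.6}$ divides $S$, then $N_d\le n^{0.22}$.
\item If no atom of length greater than $n^{0.4}$ divides $S$, then $N_d\le\lambda^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=n^{0.6}$ or $M=n^{0.4}$, respectively. Fix a frequent element $g$ of order $d$, and let $h$ be another one. Apply Lemma \ref{two} in $\langle g\rangle$ with $X=X_d$, once for $(g,h)$ and once for $(h,g)$. This gives $bh=cg$ and $b'g=c'h$ with $b,b'\in[1,2\lambda]$ and $|c|,|c'|\le4\lambda^2M$. Hence $cc'g=bb'g$, that is,
\[
cc'=bb'+jd\quad\text{with }j\in\Z\text{ and }|j|\le20\lambda^4M^2/d.
\]
The right hand side is nonzero because $0<bb'<d$. Moreover, each pair $(b,c)$ belongs to at most $2\lambda$ elements $h$.

If $M=n^{0.6}$, there are at most $n^{0.21+o(1)}$ triples $(b,b',j)$, and each leaves $n^{o(1)}$ choices for the divisor $c$ of $bb'+jd$. If $M=n^{0.4}$, then $j=0$ and $|c|\le4\lambda^2$, so there are $O(\lambda^4)$ elements $h$.
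\end{proof}

\begin{lemma}\label{equi}
Let $d$ be a large divisor of $n$, and let $E\subset G$ consist of at least $n^{0.55}$ elements of order $d$. Then all but at most $n^{0.46}$ elements $g$ of order $d$ have the following property. Every interval $I\subset[1,d]$ with $|I|\ge d/(5\lambda)$ contains at least $|E|/(10\lambda)$ integers $j$ with $jg\in E$.
\end{lemma}

\begin{proof}
Identify the subgroup of order $d$ with $\Z/d\Z$, and put $\widehat E(\xi)=\sum_{x\in E}e^{2\pi\mathrm i\,\xi x/d}$. By Parseval's identity, $|\widehat E(\xi)|>|E|/\lambda^2$ holds for at most $\lambda^4d/|E|\le\lambda^4n^{0.45}$ residues $\xi$. Let $J=\lceil100\lambda\rceil$. For each $t\in[1,J]$ and each $\xi$, at most $t$ units $g$ satisfy $tg^{-1}=\xi$. So all but $J^2\lambda^4n^{0.45}\le n^{0.46}$ units $g$ satisfy $|\widehat E(tg^{-1})|\le|E|/\lambda^2$ for all $t\in[1,J]$. For such $g$ and the points $xg^{-1}/d$ with $x\in E$, the error \eqref{ET} is at most
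\[
\frac1J+\frac{3(1+\log J)}{\lambda^2}\le\frac1{10\lambda}.
\]
The assertion follows.
\end{proof}

\section{Minimal lengths and cross numbers}

The goal of this section is Theorem \ref{minlength}. Atoms of the form $g^{\ord(g)}$ have cross number $1$, and the task is to factor what is left after their removal.

\begin{definition}
Let $S\in\mathcal F(G)$. We say that $S$ is \emph{power-free} if $\mathsf v_g(S)<\ord(g)$ for all $g\in G$. We denote by $S^\circ$ the power-free sequence obtained by reducing each multiplicity $\mathsf v_g(S)$ modulo $\ord(g)$. A generator $g$ of $G$ is \emph{heavy} for $S$ if both $\mathsf v_g(S^\circ)$ and $\mathsf v_{-g}(S^\circ)$ are at least $0.9n$.
\end{definition}

For every $B\in\mathcal B(G)$ we have
\begin{equation}\label{circ}
\ell(B)-\mathsf k(B)\le\ell(B^\circ)-\mathsf k(B^\circ).
\end{equation}

\begin{lemma}\label{nofreq}
Let $S\in\mathcal F(G)$ be power-free without frequent elements. Then we can remove $o(n)$ atoms from $S$ so that $o(n)$ terms remain.
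\end{lemma}

\begin{proof}
For each divisor $d>1$ of $n$, let $S_d$ consist of the terms of order $d$. We apply Lemma \ref{thin} to $S_d$ in the subgroup of order $d$, with $x_0=(\log n)^2$ and $\rho=1/(2\log n)$. We take $\kappa=d/\lambda$ if $d$ is large and $\kappa=d$ otherwise.

To check $(*)$, let $x_0\le x\le d$. The number of primes $j\le x$ not dividing $d$ is at least $x/\log x-\log_2n\ge\rho x$. For given $g$ of order $d$, these primes yield distinct generators $e$ with $g=je$.

Since $|S_d|\le d\kappa$, both the number of removed atoms and the number of remaining terms are $O(\sqrt{d\kappa}(\log n)^2)$. This is $O(d/(\log n)^2)$ if $d$ is large and $O(n^{0.99}(\log n)^2)$ otherwise. The sum over all $d\mid n$ is $o(n)$.
\end{proof}

\begin{lemma}\label{oneeach}
Let $S\in\mathcal F(G)$ be power-free with $N$ frequent elements. Then we can remove at most $N$ atoms so that the remaining sequence $S'$ has the following properties.
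\begin{enumerate}
\item[(a)] At most $n^{0.56}$ elements are frequent in $S'$.
\item[(b)] Every $g$ which is frequent in $S$ satisfies $\mathsf v_g(S')\ge X_{\ord(g)}/4$.
\end{enumerate}
If $N>0.99n$ and $\mathsf k(S)<0.01n$, then $0.9n$ atoms suffice.
\end{lemma}

\begin{proof}
Let $E_d$ be the set of elements of order $d$ which are frequent in $S$. Call $g\in E_d$ \emph{good} if $|E_d|\ge n^{0.55}$ and $g$ has the property of Lemma \ref{equi} for $E=E_d$. At most $\tau(n)n^{0.55}\le n^{0.56}$ frequent elements are not good. Let $Y$ be the set of good elements $g$ with $\mathsf v_g(S)<\ord(g)/4$, and let $\mathcal M$ be a maximal family of disjoint pairs $\{g,2g\}\subset Y$.

For $g\in E_d$, call an integer $a$ \emph{admissible} if $X_d/2\le\mathsf v_g(S)-a<X_d$. The admissible integers form an interval of $\lfloor X_d/2\rfloor\ge d/(5\lambda)$ positive integers, all smaller than $\mathsf v_g(S)$. We choose one atom for each good element outside the pairs of $\mathcal M$ and one atom for each pair.
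\begin{itemize}
\item For a single good element $g\in E_d$ we take $g^a(jg)$, where $a$ is admissible for $g$, $j=d-a$, and $jg\in E_d$.
\item For a pair $\{g,2g\}$ with $g\in E_d$ we fix an integer $b$ admissible for $2g$. We take $g^a(2g)^b(jg)$, where $a$ is admissible for $g$, $j=d-a-2b$, and $jg\in E_d$. Here $j>d/4$, by the definition of $Y$.
\end{itemize}
Since $g$ is good, there are at least $|E_d|/(10\lambda)$ choices for the last term $jg$ in either case. At most $|E_d|$ last terms have to be chosen from $E_d$, and $\lfloor X_d/4\rfloor>10\lambda$. So we can make the choices one after another in such a way that no element of $E_d$ is chosen more than $X_d/4$ times. Then the product of our atoms divides $S$, and (b) holds. No good element is frequent in $S'$, so (a) holds too.

We have used at most $N-|\mathcal M|$ atoms. Suppose that $N>0.99n$ and $\mathsf k(S)<0.01n$. Then fewer than $0.04n$ elements $g$ satisfy $\mathsf v_g(S)\ge\ord(g)/4$, and so $|G\setminus Y|<0.06n$. Since doubling is at most two-to-one, more than $0.82n$ elements $g$ satisfy $\{g,2g\}\subset Y$. Each pair of $\mathcal M$ meets at most five of these pairs. By maximality $|\mathcal M|>0.16n$, and hence $N-|\mathcal M|<0.9n$.
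\end{proof}

\begin{lemma}\label{dense}
Let $B\in\mathcal B(G)$ be power-free with $N\ge n^{0.99}$ frequent elements. Then $\ell(B)\le\mathsf k(B)+0.99n+o(n)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{oneeach} and put $X=\lceil n^{0.98}\rceil$. Then $X\le X_d/4$ for all large $d$, so at least $n^{0.99}$ elements still have multiplicity at least $X$. The elements which are still frequent account for at most $n^{1.56}$ terms.

Suppose that $g$ is frequent in the current sequence. We use Lemma \ref{two} in $G$ with $M=n^{0.6}$ and $\beta\le n^{0.02}$. For all but $36n^{0.68}$ of the elements $h\ne g$ of multiplicity at least $X$, some atom $W\mid g^Xh^X$ has $\mathsf v_g(W)>n^{0.6}$. We remove such an atom and repeat. There can be at most $n^{0.96}$ steps, and each changes only two multiplicities. Thus at least $n^{0.99}-2n^{0.96}$ candidates for $h$ are available throughout, and the process ends with no frequent element left.

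Now Lemma \ref{nofreq} shows that $\ell(B)\le N+o(n)$. Since $N<n$, this suffices if $N\le0.99n$ or $\mathsf k(B)\ge0.01n$. In the remaining case, the last statement of Lemma \ref{oneeach} gives $\ell(B)\le0.9n+o(n)$.
\end{proof}

\begin{lemma}\label{sparse}
Let $B\in\mathcal B(G)$ be power-free with fewer than $n^{0.99}$ frequent elements, and suppose that no generator is heavy for $B$. Then $\ell(B)\le0.99n+o(n)$.
\end{lemma}

\begin{proof}
We proceed in four steps. The first two remove $o(n)$ atoms.

\smallskip
(i) After applying Lemma \ref{oneeach}, the frequent elements account for at most $n^{1.56}$ terms. From these terms we remove atoms of length greater than $n^{0.6}$ as long as possible, which takes at most $n^{0.96}$ atoms. By Lemma \ref{few}.1, the elements which are still frequent account for at most $n^{1.23}$ terms. From these we remove atoms of length greater than $n^{0.4}$ as long as possible, which takes at most $n^{0.83}$ atoms.

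Write the remaining sequence as $QQ'$, where $Q$ consists of all terms which are frequent in it. No atom of length greater than $n^{0.4}$ divides $Q$. By Lemma \ref{few}.2,
\[
|Q|\le\lambda^5\sum_{d\mid n}d\le n\lambda^6.
\]
By Lemma \ref{nofreq}, removing $o(n)$ atoms reduces $Q'$ to $o(n)$ terms.

\smallskip
(ii) Put $\kappa=n/\sqrt{\log n}$ and write $Q=Q_0Q_1$, where $Q_1$ consists of the terms of multiplicity at least $\kappa$. We apply Lemma \ref{thin} to $Q_0$ in $G$, with $\rho=1/2$ and $x_0=\sqrt n$.

To check $(*)$, let $g\in\supp(Q_0)$, let $d=\ord(g)>n^{0.99}$, and let $\sqrt n\le x\le n$. If $e$ is a uniformly random generator of $G$, then $g=j(n/d)e$, where $j$ is uniformly distributed among the integers in $[1,d]$ coprime to $d$. Put $y=xd/n\ge n^{0.49}$. By inclusion and exclusion, at least $y\varphi(d)/d-\tau(d)\ge y\varphi(d)/(2d)$ of these integers are at most $y$. So $jn/d\le x$ with probability at least $x/(2n)$, as required.

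We have $w=6n/(\log n)^{1/4}$ and $\log(1+|Q_0|/w)=O(\log\log n)$. Hence removing $o(n)$ atoms reduces $Q_0$ to $o(n)$ terms. Altogether we are left with a zero-sum sequence $F=Q_1R$, where $|R|=o(n)$. It suffices to show that $\ell(F)<0.99n$, and we may suppose that $Q_1$ is nonempty.

\smallskip
(iii) Fix $g\in\supp(Q_1)$. We use Lemma \ref{two} in $G$ with $X=\lceil\kappa\rceil$, $\beta\le\sqrt{\log n}$ and $M=n^{0.4}$. Every other $h\in\supp(Q_1)$ satisfies \eqref{relation}, and $c\ne0$ because $\ord(h)>2\beta$. Put $f=\lfloor2\beta\rfloor!$, so that $f=n^{o(1)}$. Then for each $h\in\supp(Q_1)$, including $h=g$, we can choose $c_h\in\Z$ with
\[
fh=c_hg\quad\text{and}\quad0<|c_h|\le n^{0.41}.
\]
Write $Q_1=Q^+Q^-$ according to the sign of $c_h$. Suppose that an atom $W$ divides $Q^+$ or $Q^-$. Then the sum of the $c_h$ over the terms of $W$ is a nonzero multiple of $\ord(g)>n^{0.99}$. This gives $|W|>n^{0.58}$, contrary to (i). So $Q^+$ and $Q^-$ are zero-sum free, and $|F|\le2n+o(n)$.

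\smallskip
(iv) Assume to the contrary that $\ell(F)\ge0.99n$, and take a factorization of $F$. All its atoms have length at least $2$, so at least $3\ell(F)-|F|\ge0.97n-o(n)$ of them have length exactly $2$. More than $0.96n$ of these use no term of $R$, and each of those has one term in $Q^+$ and one in $Q^-$. Hence there is a $T\mid Q^+$ with $-T\mid Q^-$ and $|T|>0.96n$. By Lemma \ref{known}.3, some generator $e$ satisfies $\mathsf v_e(T)\ge2|T|-n>0.9n$. Then $e$ is heavy for $B$, a contradiction.
\end{proof}

It remains to deal with heavy generators. Given a generator $g$, the \emph{value} of $x\in G$ is the integer $\nu(x)$ with $x=\nu(x)g$ and $-n/2<\nu(x)\le n/2$. For $S\in\mathcal F(G^\bullet)$, let $\nu^+(S)$ be the sum of the positive values of its terms, and let $-\nu^-(S)$ be the sum of the negative values. We put
\[
\delta(S)=\nu^+(S)+\nu^-(S)-|S|.
\]
The terms $\pm g$ contribute $0$ to $\delta(S)$, and every other term contributes at least $1$.

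\begin{lemma}\label{kill}
Let $g$ be heavy for $S=g^a(-g)^bR\in\mathcal F(G^\bullet)$, where $\pm g\notin\supp(R)$, and suppose that $\max\{\nu^+(R),\nu^-(R)\}\ge n/10$. Then there are an atom $W\mid S$ and an $x\in\{g,-g\}$ such that $C=(SW^{-1})^\circ$ satisfies
\begin{equation}\label{onesided}
\mathsf v_x(C)\ge0.9n\quad\text{and}\quad\mathsf v_{-x}(C)<n/2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\nu^+(R)\ge n/10$; the other case is analogous. Choose a minimal subsequence $R'\mid R$ of terms of positive value with $j=\nu^+(R')\ge n/10$. Either $R'$ is a single term, or all its values are below $n/10$. In both cases $j\le n/2$. Now take $W=R'g^{n-j}$ and $x=-g$.
\end{proof}

\begin{proposition}\label{stability}
Let $B$ be a zero-sum sequence over $G^\bullet$ with $\ell(B)>\mathsf k(B)+0.995n$. Then there is a generator $g$ such that $B=g^a(-g)^bR$, where $\pm g\notin\supp(R)$ and $\nu^+(R),\nu^-(R)<n/10$. Moreover, with $a_1=\lfloor a/n\rfloor$ and $b_1=\lfloor b/n\rfloor$, there is a $V\in[0,n-1]$ such that
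\begin{equation}\label{structure}
\nu^+(B)=a_1n+V,\qquad\nu^-(B)=b_1n+V,\qquad\ell(B)\le a_1+b_1+V-\delta(B).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{circ} and Lemmas \ref{dense} and \ref{sparse}, some generator $g$ is heavy for $B$. Write $B=g^a(-g)^bR$ with $\pm g\notin\supp(R)$.

Assume to the contrary that $\max\{\nu^+(R),\nu^-(R)\}\ge n/10$, and let $W$, $x$ and $C$ be given by Lemma \ref{kill}. We claim that
\[
\ell(C)\le\mathsf k(C)+0.99n+o(n).
\]
Together with \eqref{circ} for $BW^{-1}$, this contradicts the hypothesis on $B$. If $C$ has at least $n^{0.99}$ frequent elements, the claim is Lemma \ref{dense}. Suppose that it has fewer, and that a generator $h$ is heavy for $C$. By \eqref{onesided} we have $x\ne\pm h$, and $x$ occurs at least $0.9n$ times. So Lemma \ref{kill} applies to $C$ and $h$. After removing one atom, $h$ is no longer heavy, and \eqref{onesided} holds with $h$ or $-h$ in place of $x$. Removing atoms from a power-free sequence creates no heavy generators, and heavy generators are frequent. So after fewer than $n^{0.99}$ such steps Lemma \ref{sparse} applies, and the claim follows.

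Thus $\nu^+(R),\nu^-(R)<n/10$. Put $a_0=a-a_1n$ and $b_0=b-b_1n$. The integers $a_0+\nu^+(R)$ and $b_0+\nu^-(R)$ are congruent modulo $n$ and lie between $0.9n$ and $1.1n$. So they are equal, say to $V$. This gives the two equations in \eqref{structure}. Remove $a_1$ atoms $g^n$ and $b_1$ atoms $(-g)^n$, and note that $a_1+b_1\le\mathsf k(B)$.

\smallskip\noindent
CASE 1: $V\ge n$.

The terms of $R$ of positive value form an atom with $n-\nu^+(R)$ copies of $g$. Those of negative value form an atom with $n-\nu^-(R)$ copies of $-g$. What remains is $(g(-g))^{V-n}$. Hence $\ell(B)\le\mathsf k(B)+2+0.1n$, a contradiction.

\smallskip\noindent
CASE 2: $V<n$.

Use an atom $(jg)(-g)^j$ for each term of $R$ of value $j>0$, and an atom $(-jg)g^j$ for each term of value $-j<0$. What remains is a product of $V-\nu^+(R)-\nu^-(R)$ atoms $g(-g)$. These are $V-\delta(B)$ atoms in total, which proves \eqref{structure}.
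\end{proof}

\begin{theorem}\label{minlength}
There is an $n_0\in\N$ such that every zero-sum sequence $B$ over a cyclic group of order $n\ge n_0$ satisfies
\[
\min\mathsf L(B)\le\mathsf k(B)+n-3+\frac2n.
\]
Equality holds if and only if $B=0^cg^a(-g)^b$, where $g$ is a generator, $a,b,c\in\N_0$, and $a\equiv b\equiv-1\pmod n$.
\end{theorem}

\begin{proof}
Each zero contributes $1$ to both sides, so let $B$ be a sequence over $G^\bullet$. We may suppose that $\ell(B)>\mathsf k(B)+0.995n$, and we use the notation of Proposition \ref{stability}. Then
\[
n\mathsf k(B)\ge|B|=(a_1+b_1)n+2V-\delta(B),
\]
and therefore
\[
\ell(B)-\mathsf k(B)\le V\Big(1-\frac2n\Big)-\delta(B)\Big(1-\frac1n\Big)\le n-3+\frac2n.
\]
Equality forces $\delta(B)=0$ and $V=n-1$, so $B$ has the stated form. Conversely, the only atoms over $\{g,-g\}$ are $g^n$, $(-g)^n$ and $g(-g)$. If $a\equiv b\equiv-1\pmod n$, it follows that $\ell(g^a(-g)^b)=\lfloor a/n\rfloor+\lfloor b/n\rfloor+n-1$, and equality holds.
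\end{proof}

\section{Krull monoids whose class group is cyclic}

We now apply these results to tame degrees. Put
\[
\mu(n)=\max\{(q-1)(s-1)\mid q,s\in\N,\ qs<n,\ \gcd(q,n)=1\}.
\]

\begin{theorem}\label{main}
There is an $n_0\in\N$ with the following property. Let $H$ be a Krull monoid whose class group $G$ is cyclic of order $n\ge n_0$, with a prime divisor in each class.
\begin{enumerate}
\item Every atom $u\in H$ satisfies $\mathsf t(H,u)\le|u|\,\mathsf k(G)+n-2+2/n$.
\item We have $1+n\mathsf k^*(G)\le\mathsf t(H)\le n\mathsf k(G)+n-2$.
\item If $n$ is a prime power, then
\[
\mathsf t(H)=\mathsf t(G)=n+\mu(n)=2n-2\sqrt n+O(n^{1/4}).
\]
\end{enumerate}
\end{theorem}

The lower bounds in 2. and 3. are known, and the upper bounds are new. We prepare the proof with three lemmas. The first is the easy half of \cite[Proposition 3.5]{GGS}.

\begin{lemma}\label{reduce}
In the situation of \eqref{deft}, suppose that $m\ge2$. Then $m\le|u|\le n$, and there are nonempty zero-sum free sequences $A_1,\ldots,A_m$ over $G$ such that $\prod_{i=1}^m(-\sigma(A_i))$ is an atom and
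\[
\min\mathsf L(u^{-1}v_1\cdots v_m)=\ell(A_1\cdots A_m).
\]
\end{lemma}

\begin{proof}
Write $v_i=s_ia_i$ in $\mathcal F(P)$ with $u=s_1\cdots s_m$. Since $u$ divides no proper subproduct, we have $s_i\ne1$ and $v_i\ne u$ for all $i$. Thus $m\le|u|\le n$, and $A_i=\boldsymbol\beta(a_i)$ is a nonempty proper subsequence of the atom $\boldsymbol\beta(v_i)$. The elements $-\sigma(A_i)=\sigma(\boldsymbol\beta(s_i))$ are the sums of the blocks of a partition of the atom $\boldsymbol\beta(u)$, so they form an atom. Finally, $\boldsymbol\beta(u^{-1}v_1\cdots v_m)=A_1\cdots A_m$.
\end{proof}

\begin{lemma}\label{lower}
We have $\mathsf t(G)\ge n+\mu(n)$. If $n$ is a prime power, then $\mu(n)=n-2\sqrt n+O(n^{1/4})$.
\end{lemma}

\begin{proof}
The first assertion is inequality (4.1) of \cite{GGS}, and we recall the construction. Let $q,s$ attain the maximum $\mu(n)$. Since $n$ is large, $\mu(n)>0$, and so $q\in[2,n-2]$. Let $g$ be a generator. The atom $U=(qg)^n$ divides the product of $n-s$ atoms $(qg)g^{n-q}$ and $s$ atoms $(qg)(-g)^q$, but no proper subproduct. The cofactor is
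\[
\big(g(-g)\big)^{qs}\,(g^n)^{n-q-s},
\]
and this is its only factorization because $qs<n$. Hence $\mathsf t(G)\ge1+qs+n-q-s=n+\mu(n)$.

For all $q,s\in\N$ with $qs<n$ we have $(q-1)(s-1)\le(\sqrt{qs}-1)^2<n-2\sqrt n+1$. Conversely, let $r=\lceil\sqrt n\rceil$, and let $y\in\N$ be minimal with $y^2>r^2-n$. Then $y=O(n^{1/4})$. If $n$ is a prime power, then $r+x$ is coprime to $n$ for some $x\in\{y,y+1\}$. With $q=r+x$ and $s=r-x$ we get $n-4y\le qs<n$ and $q+s=2r$. Thus $\mu(n)\ge n-2\sqrt n-O(n^{1/4})$.
\end{proof}

The next proof uses the reordering argument from Lambert's bound for minimal zero-sum sequences of integers \cite{La}.

\begin{lemma}\label{mixed}
Let $A\in\mathcal F(G)$ be zero-sum free, and take values with respect to any generator. Then $\min\{\nu^+(A),\nu^-(A)\}\le\delta(A)$.
\end{lemma}

\begin{proof}
We may suppose that values of both signs occur. Let $x$ be the largest value and $-y$ the smallest. Start from $0$ and add the values of the terms of $A$ one at a time. Take an unused positive value if the current sum is at most $0$, and an unused negative value otherwise. Stop when this is impossible. All sums lie in $[1-y,x]$, and they are distinct because $A$ is zero-sum free.

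Suppose that we stop at a sum which is at most $0$. Then all positive values have been used, each starting from a different earlier sum in $[1-y,0]$. So there are at most $y-1$ of them. Write $\delta(A)=\delta^++\delta^-$, according to the sign of the terms. Since $y-1\le\delta^-$, we get $\nu^+(A)\le(y-1)+\delta^+\le\delta(A)$. If we stop at a positive sum, then likewise there are at most $x-1\le\delta^+$ negative values, and $\nu^-(A)\le\delta(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound in 2. is \cite[Lemma 4.1]{GGS}. The lower bound and the asymptotic formula in 3. follow from Lemma \ref{lower}. For the upper bounds we estimate \eqref{deft}, where we may suppose that $m\ge2$. Let $A_1,\ldots,A_m$ be as in Lemma \ref{reduce}, and put $B=A_1\cdots A_m$. Then $\mathsf k(B)\le m\mathsf k(G)$.

\smallskip
1. and 2. Theorem \ref{minlength} gives $1+\ell(B)\le|u|\,\mathsf k(G)+n-2+2/n$. The number $m$ satisfies the same bound, because $\mathsf k(G)\ge1-1/n$. This proves 1. Since $|u|\le n$ and $n\mathsf k(G)$ is an integer, 2. follows.

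\smallskip
3. Let $n$ be a prime power. Since $m\le n$, it suffices to show that $1+\ell(B)\le n+\mu(n)$. Assume to the contrary that
\begin{equation}\label{contra}
\ell(B)\ge n+\mu(n)>2n-2.4\sqrt n.
\end{equation}
We first determine the shape of the $A_i$ and then count atoms.

By Lemma \ref{known}.4 we have $\mathsf k(B)<m\le n$, so Proposition \ref{stability} applies. We use its notation and put $\delta=\delta(B)$. As $a_1+b_1\le\mathsf k(B)<m\le n$ and $V<n$, we infer from \eqref{structure} and \eqref{contra} that
\begin{equation}\label{near}
m>a_1+b_1>n-3\sqrt n,\qquad V-\delta>n-3\sqrt n,\qquad|R|\le\delta<3\sqrt n.
\end{equation}
By Lemma \ref{known}.3, there are a generator $e$ and $c_1,\ldots,c_m\in\N$ with
\[
-\sigma(A_i)=c_ie\ \text{ for all }i\in[1,m]\quad\text{and}\quad c_1+\ldots+c_m=n.
\]
Fewer than $3\sqrt n$ indices have $c_i\ge2$, and fewer than $3\sqrt n$ of the $A_i$ contain a term of $R$. Each of the other $A_i$ is a power of $g$ or of $-g$. Since $|B|\ge(a_1+b_1)n$, the total length of these others exceeds $n^2-9n\sqrt n$. So one of them is longer than $0.9n$.

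By \eqref{near}, no term of $B$ has value $n/2$, so our statements are unaffected by replacing $g$ with $-g$. We may thus suppose that this sequence is $g^{n-q}$ with $1\le q<n/10$. Then $e=qg$, and hence $\gcd(q,n)=1$.

Each $A_i$ satisfies $\nu^+(A_i)<n$. Otherwise its terms of value at least $2$, whose total value is below $n/10$, could be completed by copies of $g$ from $A_i$ to a zero-sum subsequence. Likewise $\nu^-(A_i)<n$. Put $y_i=\nu^+(A_i)-\nu^-(A_i)$. Then $0<|y_i|<n$ and $y_i\equiv-c_iq\pmod n$. With $t_i=\lfloor c_iq/n\rfloor\le c_i-1$, it follows that
\[
y_i=t_in-c_iq\ \text{ if }y_i<0,\qquad y_i=(t_i+1)n-c_iq\le c_i(n-q)\ \text{ if }y_i>0.
\]
We set
\[
s=\sum_{y_i<0}c_i,\qquad t=\sum_{y_i<0}t_i,\qquad\gamma=\sum_{i=1}^m\min\{\nu^+(A_i),\nu^-(A_i)\}.
\]
Lemma \ref{mixed} gives $0\le\gamma\le\delta$. Summing over $i$ we obtain
\[
\nu^-(B)=\gamma+sq-tn\quad\text{and}\quad\nu^+(B)\le\gamma+(n-s)(n-q).
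\]
Comparing with \eqref{structure} and putting $w=t+b_1\ge0$, we find that
\[
a_1-b_1\le n-s-q+t\quad\text{and}\quad V=\gamma+sq-wn.
\]
Therefore
\begin{equation}\label{final}
\ell(B)\le n-s-q+2w+(V-\delta)\quad\text{and}\quad V-\delta\le sq-wn\le V.
\end{equation}

\smallskip\noindent
CASE 1: $w=0$.

By \eqref{near} and \eqref{final} we have $0<sq<n$. Hence
\[
1+\ell(B)\le1+n-s-q+sq=n+(q-1)(s-1)\le n+\mu(n),
\]
contradicting \eqref{contra}.

\smallskip\noindent
CASE 2: $w\ge1$.

Now $sq\ge wn+V-\delta>1.8n$, and $2w\le2sq/n\le s/5$ because $q<n/10$. Thus
\[
s+q-2w\ge0.8s+q\ge2\sqrt{0.8sq}>2.4\sqrt n.
\]
By \eqref{final} we get $\ell(B)<2n-2.4\sqrt n$, again contradicting \eqref{contra}.
\end{proof}

\begin{remarks}
1. If $n$ is a large prime power, then Theorem \ref{main}.1 gives $\mathsf t(H,u)\le|u|+n-2$ for all atoms $u$. This bound is attained in $\mathcal B(G)$ by $u=g(-g)$ for a generator $g$, as the product $g^n(-g)^n$ shows.

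\smallskip
2. The formula $\mathsf t(H)=n+\mu(n)$ also gives the values $3$ and $4$ found in \cite[Section 4]{GGS} for $n=3$ and $n=4$. We do not know whether it holds for every prime power $n\ge3$.

\smallskip
3. If $n$ is large and not a prime power, and if $\mathsf k(G)=\mathsf k^*(G)$, then Theorem \ref{main}.2 determines $\mathsf t(H)$ up to an additive error smaller than $n$. The exact value remains open in this case.
\end{remarks}

\end{document}
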